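\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{One-sided criteria for weaving Schauder frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Casazza, Freeman, and Lynch states that two approximate Schauder frames are woven if the frame operator of every weaving is invertible. We prove that half of this hypothesis suffices. In any Banach space it is enough that each frame operator be bounded below, or even that each be injective and that a nonmeager set of them have closed range. It is also enough that each be surjective, provided that the space has no complemented copy of $\ell_1$ or that the difference of the two frame expansions converges absolutely. For the last case we show that if all principal submatrices of an operator on $\ell_1$ are surjective, then they are uniformly invertible. We also prove that Schauder bases which are woven as frames are woven as bases, with no assumption of unconditionality. Lastly, we show that uniform bounds can fail for fusion frames in Hilbert space.
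\end{abstract}

\maketitle

\section{Introduction}

Weaving was introduced in \cite{BCGLL} to model a network in which each node may use either of two sensors. One would like to recover a signal stably whichever choices are made. For Hilbert space frames, \cite[Theorem 4.5]{BCGLL} shows that if every choice produces a frame, then one pair of frame bounds serves for all choices. Casazza, Freeman, and Lynch \cite{CFL} carried the subject over to Banach spaces, using the following notion from \cite{FOSZ}.

\begin{defin}
A sequence $(x_j,f_j)_{j=1}^\infty$ in $X\times X^*$ \emph{has a frame operator} if $Sx=\sum_{j}f_j(x)x_j$ converges for every $x$ in the Banach space $X$. It is an \emph{approximate Schauder frame} if moreover $S$ is invertible, and a \emph{Schauder frame} if $S=I$. We call it \emph{unconditional} if all these series converge unconditionally. It is \emph{$K$-suppression unconditional} if $\|\sum_{j\in\Gamma}f_j(x)x_j\|\le K\|Sx\|$ for all $x\in X$ and $\Gamma\subseteq\N$.
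\end{defin}

We fix $m\geq2$ and give $\Omega=\{0,\dots,m-1\}^\N$ its compact product topology.

\begin{defin}
For $0\le a<m$, let $(x_j^a,f_j^a)_{j=1}^\infty$ be a sequence in $X\times X^*$. The \emph{weaving} given by $\sigma\in\Omega$ is $(x_j^{\sigma(j)},f_j^{\sigma(j)})_{j=1}^\infty$. Its frame operator, when it has one, is denoted by $S_\sigma$. The $m$ sequences are \emph{woven} if every weaving is an approximate Schauder frame and $\|S_\sigma\|$ and $\|S_\sigma^{-1}\|$ are bounded independently of $\sigma$.
\end{defin}

The main theorem of \cite{CFL}, Theorem 2.4 there, says that two approximate Schauder frames are woven whenever every $S_\sigma$ exists and is invertible. For Hilbert space frames, $S_\sigma$ is positive, so it is invertible as soon as it is bounded below or surjective. For approximate Schauder frames these are different conditions. The first says that a signal is stably determined by the output of the network, and the second says that every output can be produced. Our goal is to show that only one of them needs to be checked.

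In Theorem \ref{T:main} we prove that, in every Banach space, approximate Schauder frames are woven if and only if each $S_\sigma$ is bounded below. In fact, injectivity of all the $S_\sigma$ suffices, together with convergence and closed range for a nonmeager set of $\sigma$. It also suffices to have a uniform lower bound for the weavings that differ from one of the frames in finitely many places, provided that all weavings have frame operators. These statements come from Theorem \ref{T:index}, which says that the Fredholm index of $S_\sigma$ does not depend on $\sigma$. This is not a consequence of the usual stability of the index, because $\sigma\mapsto S_\sigma$ is in general only strongly continuous.

Surjectivity is more delicate. In Theorem \ref{T:onto} we show that it suffices when $X$ has no complemented copy of $\ell_1$, and in any $X$ when the differences of the frame expansions converge absolutely. The second case rests on Theorem \ref{T:matrix}: if all principal submatrices of an operator on $\ell_1$ are surjective, then they are all invertible, with uniformly bounded inverses. We have not been able to decide whether surjectivity suffices with no further hypothesis.

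Principal submatrices were used to characterize woven Riesz bases in \cite{CMN}. Results of a similar flavor are known for matrices concentrated near the diagonal. See \cite{LS} for automatic uniform invertibility of limit operators, and \cite{Se, DGLST} for the passage from one-sided conditions to the Fredholm property. Our matrices need not have any off-diagonal decay. Other notions of weaving in Banach spaces are studied in \cite{RBDS}.

In Section \ref{S:bases} we turn to bases. By \cite[Theorem 4.5]{CFL}, weaving as bases and weaving as frames agree when all weavings are unconditional. We show that weaving as frames implies weaving as bases for arbitrary Schauder bases, and we give a spanning criterion for unconditional bases. Section \ref{S:examples} contains examples which mark the limits of our results. One of them disproves the assertion of \cite[Theorem 3.7]{LLHL} that weakly woven $g$-frames are woven. Theorem numbers for \cite{BCGLL, CFL, LLHL} refer to the arXiv versions.

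Scalars may be real or complex. An operator is \emph{upper semi-Fredholm} if it has closed range and finite-dimensional kernel. Its \emph{index} is the dimension of the kernel minus the codimension of the range, and may be $-\infty$. Both the property and the index are unchanged by compact perturbations \cite[Theorem IV.5.26]{K}. We also use two theorems of Bessaga and Pe\l czy\'nski \cite[Propositions 2.e.4 and 2.e.8]{LT}. In a space not containing $c_0$, a series converges unconditionally if its sums over finite sets are bounded. If $X^*$ contains $c_0$, then $X$ contains a complemented copy of $\ell_1$.

\section{Uniform constants from lower bounds}\label{S:lower}

Put $T_j^ax=f_j^a(x)x_j^a$ and $D_j^a=T_j^a-T_j^0$. If the sequence indexed by $0$ has frame operator $S_0$, then
\begin{equation}\label{E:family}
S_\sigma x=S_0x+\sum_{j=1}^\infty D_j^{\sigma(j)}x .
\end{equation}
We will need to apply our arguments to adjoints, so until Theorem \ref{T:main} we work more generally. Let $X$ and $Y$ be Banach spaces, and assume that some sequence $(g_k)$ in $X^*$ separates the points of $X$. Let $S_0:X\to Y$ be bounded, and let $D_j^a:X\to Y$ be compact operators with $D_j^0=0$. We say that $S_\sigma$ \emph{exists} if \eqref{E:family} converges for all $x$.

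A \emph{cylinder} is a subset of $\Omega$ obtained by prescribing an initial segment of $\sigma$. If countably many closed sets cover a nonmeager set, then one of them contains a cylinder. Obtaining bounds first on a cylinder is also the strategy of \cite{BCGLL}. Our first lemma is a category version of \cite[Lemmas 2.1 and 2.2]{CFL}.

\begin{lem}\label{L:tail}
Suppose that $S_\sigma$ exists for a nonmeager set of $\sigma$. Then for each $x\in X$ the series \eqref{E:family} converges uniformly in $\sigma\in\Omega$. Consequently, $\sigma\mapsto S_\sigma x$ is continuous and $\sup_\sigma\|S_\sigma\|<\infty$.
\end{lem}

\begin{proof}
Fix $x\in X$ and $\vp>0$. Let $\Omega_n$ be the set of $\sigma$ such that $\|\sum_{p<j\le p'}D_j^{\sigma(j)}x\|\le\vp$ whenever $n\le p<p'$. These closed sets increase and cover a nonmeager set. Hence, for some $n$, the set $\Omega_n$ contains a cylinder that prescribes at most $n$ coordinates. Membership in $\Omega_n$ does not depend on the first $n$ coordinates, so $\Omega_n=\Omega$. This proves uniform convergence, and therefore continuity. The last claim follows from the compactness of $\Omega$ and the uniform boundedness principle.
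\end{proof}

\begin{lem}\label{L:codim}
Suppose that $S_\sigma$ exists and is upper semi-Fredholm for a nonmeager set of $\sigma$. Then there are $c>0$ and a closed subspace $X_0\subseteq X$ of finite codimension such that
\begin{equation}\label{E:lower}
\|S_\sigma x\|\geq c\|x\|\quad\text{for all }x\in X_0\text{ and }\sigma\in\Omega.
\end{equation}
\end{lem}

\begin{proof}
Let $X_k=\bigcap_{i\le k}\ker g_i$. If $S_\sigma$ is upper semi-Fredholm, then $X_k\cap\ker S_\sigma=\{0\}$ for large $k$, and $S_\sigma$ is then bounded below on $X_k$. By Lemma \ref{L:tail}, the sets
\[
\{\sigma:\|S_\sigma x\|\ge\|x\|/k\text{ for all }x\in X_k\}
\]
are closed. They cover a nonmeager set, so one of them, say the $k$th, contains a cylinder.

Every $S_\sigma$ has the form $S_\tau+K$, where $\tau$ is in this cylinder and $K$ belongs to a fixed finite set of compact operators. For each such $K$, choose a finite $1/(2k)$-net in the image under $K^*$ of the unit ball of $Y^*$. Let $X_0$ be the intersection of $X_k$ with the kernels of all the functionals chosen. Then $\|K|_{X_0}\|\le1/(2k)$ for each $K$, and \eqref{E:lower} holds with $c=1/(2k)$.
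\end{proof}

The next lemma is our substitute for weak compactness. The use of alternating sums is adapted from the proof of (v)$\Rightarrow$(vi) in \cite[Theorem 4.5]{CFL}.

\begin{lem}\label{L:limit}
Suppose that every $S_\sigma$ exists and that \eqref{E:lower} holds on a closed subspace $X_0$. If $\sigma_k\to\sigma$, $x_k\in X_0$, and $S_{\sigma_k}x_k\to y$, then $y\in S_\sigma X_0$.
\end{lem}

\begin{proof}
Let $C=\sup_\tau\|S_\tau\|$ and $b=\sup_k\|x_k\|$, which is finite by \eqref{E:lower}. Since the $D_j^a$ are compact, we may assume that $(D_j^ax_k)_k$ converges for all $j$ and $a$. We will pass to a further subsequence and choose $0=n_0<n_1<\cdots$. Write
\[
K_k=\sum_{n_{k-1}<j\le n_k}\big(D_j^{\sigma_k(j)}-D_j^{\sigma(j)}\big),\qquad y_k=\lim_{l\to\infty}K_kx_l .
\]
At step $k$, take the next term so far along the sequence that $\sigma_k=\sigma$ on $[1,n_{k-1}]$, that $\|S_{\sigma_k}x_k-y\|\le4^{-k}/2$, and that $\|K_ix_k-y_i\|\le4^{-k}$ for $i<k$. Then use Lemma \ref{L:tail} to choose $n_k$ such that
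\[
\Big\|\sum_{p<j\le p'}D_j^{\tau(j)}x_l\Big\|\le4^{-k-2}\quad\text{for all }\tau\in\Omega,\ l\le k,\ n_k\le p<p'\le\infty .
\]
For all $k$ and all $l>k$ we obtain
\begin{equation}\label{E:errors}
\|(S_\sigma+K_k)x_k-y\|\le4^{-k},\qquad\|K_kx_l-y_k\|\le4^{-l},\qquad\|K_lx_k\|\le4^{-l}.
\end{equation}
The sum of all these errors is less than $1$. For each finite $\Gamma\subseteq\N$, the operator $S_\sigma+\sum_{k\in\Gamma}K_k$ equals $S_\tau$ for some $\tau$. Hence $\|\sum_{k\in\Gamma}K_k\|\le2C$ and $\|\sum_{k\in\Gamma}y_k\|\le2Cb$.

Fix $n$, and put $z=\sum_{i=1}^n(x_{2i}-x_{2i-1})$ and $R=S_\sigma+\sum_{k\le2n}K_k$. Up to the errors in \eqref{E:errors}, we have $Rx_l=y+\sum_{k<l}y_k$ for $l\le 2n$. Thus $\|Rz-\sum_{i\le n}y_{2i-1}\|\le1$. Applying \eqref{E:lower} to $R$ gives $\|z\|\le(2Cb+1)/c$.

Up to the same errors, $K_{2i}z=K_{2i}x_{2i}$, because the contributions of $x_{2l}$ and $x_{2l-1}$ cancel for $l>i$. Therefore
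\[
\Big\|\sum_{i=1}^nK_{2i}x_{2i}\Big\|\le2C\|z\|+1\le\frac{2C(2Cb+1)}{c}+1 .
\]
This bound does not depend on $n$. The first estimate in \eqref{E:errors} now gives $S_\sigma\big(\frac1n\sum_{i\le n}x_{2i}\big)\to y$. Since $S_\sigma X_0$ is closed, it contains $y$.
\end{proof}

\begin{thm}\label{T:index}
Suppose that $S_\sigma$ exists and is upper semi-Fredholm for a nonmeager set of $\sigma$. Then every $S_\sigma$ exists and is upper semi-Fredholm, and its index equals that of $S_0$. If in addition every $S_\sigma$ is injective, then there is $\delta>0$ such that $\|S_\sigma x\|\ge\delta\|x\|$ for all $x\in X$ and $\sigma\in\Omega$.
\end{thm}

\begin{proof}
By Lemmas \ref{L:tail} and \ref{L:codim}, every $S_\sigma$ exists and is upper semi-Fredholm. Let $X_0$ be as in Lemma \ref{L:codim}, and let $d(\sigma)$ be the codimension of $S_\sigma X_0$ in $Y$. The index of $S_\sigma$ is $\codim X_0-d(\sigma)$, so we must show that $d$ is constant.

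Suppose that $d(\tau)<d(\sigma)$. Let $\sigma_k$ agree with $\sigma$ on $[1,k]$ and with $\tau$ elsewhere. Since $S_{\sigma_k}-S_\tau$ is compact, $d(\sigma_k)=d(\tau)$. Choose $F\subseteq Y$ of dimension $d(\tau)+1$ with $F\cap S_\sigma X_0=\{0\}$. Each $F\cap S_{\sigma_k}X_0$ contains a unit vector, and a subsequence of these vectors converges to a unit vector $y\in F$. Lemma \ref{L:limit} gives $y\in S_\sigma X_0$, a contradiction.

Now assume that every $S_\sigma$ is injective but that no $\delta$ exists. Then there are $\sigma_k\to\sigma$ and unit vectors $x_k$ with $S_{\sigma_k}x_k\to0$. Write $X=X_0\oplus G$ with $\dim G<\infty$, and decompose $x_k=u_k+v_k$ accordingly. We may assume that $v_k\to v\in G$. By Lemma \ref{L:tail}, $S_{\sigma_k}u_k\to-S_\sigma v$. By Lemma \ref{L:limit}, $-S_\sigma v=S_\sigma u$ for some $u\in X_0$. Injectivity gives $u+v=0$, so $v=0$. Then $S_{\sigma_k}u_k\to0$, and $u_k\to0$ by \eqref{E:lower}. This contradicts $\|x_k\|=1$.
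\end{proof}

We now return to frames. We call $\sigma$ \emph{finitely supported} if $\sigma(j)=0$ for all large $j$.

\begin{thm}\label{T:main}
Let $(x_j^a,f_j^a)_{j=1}^\infty$, $0\le a<m$, be sequences in $X\times X^*$, and assume that $(x_j^0,f_j^0)_{j=1}^\infty$ is an approximate Schauder frame. The following are equivalent.
\begin{enumerate}[(i)]
\item The sequences are woven.
\item Every weaving has a frame operator which is bounded below.
\item Every $S_\sigma$ which exists is injective, and $S_\sigma$ exists and has closed range for a nonmeager set of $\sigma$.
\item Every weaving has a frame operator, and there is $\delta>0$ such that $\|S_\sigma x\|\ge\delta\|x\|$ for all $x\in X$ and all finitely supported $\sigma$.
\end{enumerate}
When they hold, $\|S_\sigma^{-1}\|\le1/\delta$ for all $\sigma$, with $\delta$ as in \textup{(iv)}. If, furthermore, $(x_j^0,f_j^0)_{j=1}^\infty$ is unconditional, then all weavings are unconditional with a common suppression constant.
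\end{thm}

\begin{proof}
The implications (i)$\Rightarrow$(iv) and (ii)$\Rightarrow$(iii) are clear. The finitely supported $\sigma$ are dense in $\Omega$, so Lemma \ref{L:tail} gives (iv)$\Rightarrow$(ii) with the same $\delta$.

Assume (iii). The space $X$ is separable because $S_0$ is surjective, so Theorem \ref{T:index} applies. Every $S_\sigma$ exists, is injective, and has index $0$. It is therefore invertible. Theorem \ref{T:index} bounds the inverses uniformly, and Lemma \ref{L:tail} bounds the operators. This proves (i).

Finally, let $C$ bound all $\|S_\sigma\|$ and $\|S_\sigma^{-1}\|$, and let $(x_j^0,f_j^0)_{j=1}^\infty$ be $K$-suppression unconditional. Given $\sigma$ and $\Gamma\subseteq\N$, let $\tau$ equal $\sigma$ on $\Gamma$ and $0$ elsewhere. Then
\[
\sum_{j\in\Gamma}T_j^{\sigma(j)}x=\sum_{j\in\Gamma}T_j^0x+(S_\tau-S_0)x .
\]
So this subseries converges, and its norm is at most $(K+2)C\|x\|\le(K+2)C^2\|S_\sigma x\|$.
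\end{proof}

Theorem \ref{T:main} and its proof remain valid when the rank-one operators $T_j^a$ are replaced by arbitrary compact operators. Note also that we have not used \cite[Theorem 2.4]{CFL}. The proof of that theorem in the arXiv version applies \cite[Lemma 2.3]{CFL}, whose constant depends on the vector, to vectors $S_\sigma^{-1}y$ which vary with $\sigma$. The argument above gives a proof that avoids this step.

\section{Surjective frame operators}\label{S:onto}

We now ask whether surjectivity can replace the lower bound. When $X$ has no complemented copy of $\ell_1$, this will follow by taking adjoints. For $\ell_1$ itself the adjoint series need not converge, and we need a different argument, which we give for block matrices.

Let $Z=(\bigoplus_jF_j)_{\ell_1}$, where each $F_j$ is finite dimensional. For $A\subseteq\N$, let $P_A$ be the coordinate projection and let $Z_A$ be its range. For an operator $T$ on $Z$, put $T_A=P_AT|_{Z_A}$ and $w(i,j)=\|P_{\{j\}}TP_{\{i\}}\|$. Through Theorem \ref{T:matrix} we assume that every $T_A$ is surjective and that, for some $\lambda\ge1$,
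\begin{equation}\label{E:columns}
\sum_jw(i,j)\le\lambda/2\quad\text{for all }i\in\N.
\end{equation}
In particular, $\|T\|\le\lambda/2$, and $T_A$ is invertible when $A$ is finite. We call $E\subseteq\N$ \emph{stable} if $\|T_A^{-1}\|$ is bounded over the finite sets $A\subseteq E$, and \emph{unstable} otherwise.

\begin{lem}\label{L:stable}
If $E$ is stable and $H$ is finite, then the operators $T_A$ with $A\subseteq E\cup H$ are invertible, with uniformly bounded inverses. In particular, an unstable set remains unstable when finitely many points are removed.
\end{lem}

\begin{proof}
The operators $S_A=I+(T-I)P_A$, $A\subseteq E\cup H$, form a family as in \eqref{E:family}. Here $m=2$, and $D_j^1=(T-I)P_{\{j\}}$ for $j\in E\cup H$, while $D_j^1=0$ for other $j$. On $Z_A\oplus Z_{A^c}$, the operator $S_A$ is block triangular with diagonal blocks $T_A$ and $I$. It is therefore surjective. It is invertible exactly when $T_A$ is, and then
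\[
\|T_A^{-1}\|\le\|S_A^{-1}\|\le(1+\|T\|)\|T_A^{-1}\|+1 .
\]
So the $S_A$ are uniformly bounded below for finite $A\subseteq E$, and by strong continuity for all $A\subseteq E$. Thus $S_A$ is upper semi-Fredholm for all $A\subseteq E\cup H$. By Theorem \ref{T:index} these surjective operators have index $0$, so they are invertible. The same theorem bounds their inverses.
\end{proof}

An \emph{$M$-pair in $E$} consists of a finite set $B\subseteq E$ and a functional $\varphi=\varphi P_B\in Z^*$ with $\|\varphi\|=1$ and $\|\varphi TP_B\|\le1/M$. Such a $\varphi$ exists exactly when $\|T_B^{-1}\|\ge M$. We say that $E$ \emph{corrects $\varphi$ with constant $M$} if, for all $n\in\N$ and $\vp>0$, there are a finite set $A\subseteq E\cap(n,\infty)$ and $x\in Z_A$ such that
\begin{equation}\label{E:correct}
\|x\|\le M,\qquad\|T_Ax\|<\vp,\qquad|\varphi(Tx)|\ge1/2 .
\end{equation}

\begin{lem}\label{L:correct}
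If $\N$ is unstable, then there are $M\ge1$ and an unstable set $E_0$ with the following property. If $E\subseteq E_0$ is unstable and $(B,\varphi)$ is an $M$-pair in $E$, then $E$ corrects $\varphi$ with constant $M$.
\end{lem}

\begin{proof}
Suppose not, and start with $E_0=\N$ and $n_0=0$. At step $k$, the set $E_{k-1}\cap(n_{k-1},\infty)$ is unstable by Lemma \ref{L:stable}. It therefore contains an unstable set $E_k$, with a $k$-pair $(B_k,\varphi_k)$ in $E_k$, such that $E_k$ does not correct $\varphi_k$ with constant $k$. Let $n_k$ and $\vp_k<1$ witness this failure. After increasing $n_k$, we may assume that $n_k\ge\max B_k$ and
\begin{equation}\label{E:far}
\|P_{(n_k,\infty)}TP_{B_1\cup\dots\cup B_k}\|\le\vp_k/(k+1).
\end{equation}

Let $A=\bigcup_kB_k$. Since $T_A$ is surjective, there is $K\ge1$ such that every unit vector of $Z_A$ has a preimage of norm at most $K$. Fix $k\ge8K$. Choose a unit vector $y\in Z_{B_k}$ with $\varphi_k(y)=1$, and $x\in Z_A$ with $T_Ax=y$ and $\|x\|\le K$. Write $x=u+v+z$, where $u$, $v$, and $z$ are supported on $\bigcup_{l<k}B_l$, on $B_k$, and on $A'=\bigcup_{l>k}B_l$, respectively.

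We have $|\varphi_k(Tu)|\le K/k$ by \eqref{E:far} for $k-1$, and $|\varphi_k(Tv)|\le K/k$ by the definition of a $k$-pair. Since $\varphi_k(Tx)=1$, it follows that $|\varphi_k(Tz)|\ge3/4$. Also, $P_{A'}Tz=-P_{A'}T(u+v)$ has norm less than $\vp_k$ by \eqref{E:far}. Now $A'\subseteq E_k\cap(n_k,\infty)$. So the restriction of $z$ to a long enough initial segment of $A'$ satisfies \eqref{E:correct} for $\varphi_k$, with $M=k$ and $\vp=\vp_k$. This contradicts the choice of $n_k$ and $\vp_k$.
\end{proof}

To keep track of the matrix entries we use a random walk on $\N$. From $i$, the walk jumps to $j$ with probability $w(i,j)/\lambda$, and it stops with the remaining probability. By \eqref{E:columns}, it stops at each step with probability at least $1/2$. Hence the expected number of points that it visits is at most $2$. Let $p(i,L)$ be the probability that the walk started at $i$ ever visits the set $L$. We write $L<L'$ if $\max L<\min L'$.

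\begin{lem}\label{L:layers}
Let $M$ and $E_0$ be as in Lemma \ref{L:correct}, and let $q\ge48\lambda^2M^2$ be an integer. Suppose that $E\subseteq E_0$ is unstable and is partitioned into $q$ classes, some of which may be empty. Then there are nonempty finite subsets $L_0<L_1<\cdots$ of $E$ whose union is unstable and such that, for each $k\ge1$,
\begin{enumerate}[(a)]
\item $L_k$ is disjoint from at least one class;
\item $p(i,L_{k-1})\ge q^{-q}$ for all $i\in L_k$.
\end{enumerate}
Once $L_0,\dots,L_{k-1}$ are chosen, $L_k$ can be placed beyond any given integer.
\end{lem}

\begin{proof}
Write $B_k=L_0\cup\dots\cup L_k$ and $B_{-1}=\emptyset$. We construct the sets together with functionals $\varphi_k$ such that
\begin{equation}\label{E:induct}
(B_k,\varphi_k)\text{ is a }2^kM\text{-pair},\qquad\|\varphi_kP_{B_{k-1}}\|\le\frac1{4\lambda M}.
\end{equation}
The first property makes the union unstable. We start with any $M$-pair $(L_0,\varphi_0)$ in $E$.

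Assume that \eqref{E:induct} holds for $k$, and put $\eta=\lambda M/q\le1/48$. Take $n\ge\max B_k$, as large as desired, with $\|P_{(n,\infty)}TP_{B_k}\|\le2^{-k-2}/M$. By Lemma \ref{L:correct}, there are a finite set $A\subseteq E\cap(n,\infty)$ and $x\in Z_A$ satisfying \eqref{E:correct} for $\varphi_k$ with $\vp=\eta$.

Let $h(i)=p(i,L_k)$ and $G_s=\{i\in A:h(i)\ge q^{-s}\}$. Since $\|x\|\le M$ and the norm is additive over disjoint sets, there are a class $\Gamma$ and $s\in\{1,\dots,q\}$ with
\[
\|P_\Gamma x\|\le M/q,\qquad\|P_{G_{s+1}\setminus G_s}x\|\le M/q .
\]
Put $L=L_{k+1}=G_s\setminus\Gamma$ and $x'=P_Lx$. Then (a) and (b) hold for $k+1$.

We next check that little is lost in passing from $x$ to $x'$. For $i\in A$ we have $\lambda h(i)=\sum_jw(i,j)h(j)$. Since $h\ge q^{-s}$ on $L_k\cup G_s$, it follows that
\[
\sum_{j\in L_k\cup G_s}w(i,j)\le\lambda q^sh(i)\le\lambda/q\quad\text{for }i\in A\setminus G_{s+1}.
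\]
Write $x-x'=u+v$, where $v=P_{A\setminus G_{s+1}}x$. Then $\|u\|\le2M/q$, so $\|Tu\|\le\eta$. The preceding estimate gives $\|P_{L_k\cup L}Tv\|\le\eta$. Therefore $\|P_{L_k\cup L}T(x-x')\|\le2\eta$. Together with \eqref{E:correct} and \eqref{E:induct}, this yields
\[
\|T_Lx'\|\le3\eta,\qquad|\varphi_k(Tx')|\ge\frac12-2\eta-\frac1{4\lambda M}\cdot\frac{\lambda M}2\ge\frac14 .
\]
In particular, $L$ is nonempty.

Let $\chi=-\varphi_kTT_L^{-1}P_L$. Since $\chi(T_Lx')=-\varphi_k(Tx')$, we have $\|\chi\|\ge1/(12\eta)\ge4\lambda M$. Put $\varphi_{k+1}=(\varphi_k+\chi)/\|\chi\|$. The dual norm is the maximum over disjoint supports, so $\|\varphi_{k+1}\|=1$ and $\|\varphi_{k+1}P_{B_k}\|\le1/(4\lambda M)$. Finally, $\varphi_{k+1}TP_L=0$ and
\[
\|\varphi_{k+1}TP_{B_k}\|\le\frac14\cdot\frac{2^{-k}}M+\|P_{(n,\infty)}TP_{B_k}\|\le\frac{2^{-k-1}}M .
\]
This proves \eqref{E:induct} for $k+1$.
\end{proof}

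\begin{thm}\label{T:matrix}
Let $T$ be an operator on an $\ell_1$-sum of finite-dimensional spaces such that $\sup_i\sum_j\|P_{\{j\}}TP_{\{i\}}\|<\infty$. If $T_A$ is surjective for every $A\subseteq\N$, then every $T_A$ is invertible and $\sup_A\|T_A^{-1}\|<\infty$. In particular, this holds for the principal submatrices of any bounded operator on $\ell_1$.
\end{thm}

\begin{proof}
By Lemma \ref{L:stable}, it suffices to show that $\N$ is stable. Suppose it is not, and take $M$, $E_0$, and $q$ as in Lemma \ref{L:layers}. We claim that every unstable $E\subseteq E_0$ has an unstable subset $E'$ such that
\begin{equation}\label{E:exit}
p(i,E\setminus E')\ge q^{-q^2}\quad\text{for all }i\in E'.
\end{equation}

Apply Lemma \ref{L:layers} to $E$, with any partition, to obtain $L_0<L_1<\cdots$. Partition the unstable set $\bigcup_kL_k$ into $q$ classes by putting $L_k$ in class $k\bmod q$. Apply the lemma to this partition to obtain $L_0'<L_1'<\cdots$, chosen so that some entire $L_k$ lies strictly between any two consecutive sets $L'_{l-1}$ and $L'_l$. The set $E'=\bigcup_{l\ge1}L_l'$ is unstable by Lemma \ref{L:stable}.

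Let $i\in L_l'\cap L_k$ with $l\ge1$. We find $k'$ with $k-q\le k'<k$ and $L_{k'}\cap E'=\emptyset$. Let $L_{k_0}$ lie between $L'_{l-1}$ and $L'_l$. If $k-k_0\le q$, take $k'=k_0$. Otherwise, the sets $L_{k-q},\dots,L_{k-1}$ meet $E'$ only within $L_l'$, and one of them lies in a class that $L_l'$ misses. In either case, part (b) of the lemma and the strong Markov property give
\[
p(i,L_{k'})\ge(q^{-q})^{k-k'}\ge q^{-q^2}.
\]
This proves \eqref{E:exit}.

Iterating the claim gives unstable sets $E_0\supseteq E_1\supseteq E_2\supseteq\cdots$. The walk started at a point of $E_t$ visits each of the $t$ disjoint sets $E_{s-1}\setminus E_s$, $1\le s\le t$, with probability at least $q^{-q^2}$. The expected number of points visited is at most $2$, so $tq^{-q^2}\le2$ for every $t$. This is a contradiction.
\end{proof}

\begin{thm}\label{T:onto}
Let $(x_j^a,f_j^a)_{j=1}^\infty$, $0\le a<m$, be sequences in $X\times X^*$, and assume that $(x_j^0,f_j^0)_{j=1}^\infty$ is an approximate Schauder frame. Assume also one of the following.
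\begin{enumerate}[(a)]
\item $X$ contains no complemented copy of $\ell_1$.
\item $\sum_j\|f_j^a(x)x_j^a-f_j^0(x)x_j^0\|<\infty$ for all $x\in X$ and all $a$.
\end{enumerate}
Then the sequences are woven if and only if every weaving has a surjective frame operator. In case \textup{(a)}, it suffices that every $S_\sigma$ which exists have dense range, and that $S_\sigma$ exist and be surjective for a nonmeager set of $\sigma$.
\end{thm}

\begin{proof}
Necessity is clear. For sufficiency, every $S_\sigma$ exists by Lemma \ref{L:tail}. By Theorem \ref{T:main}, it is enough to show that each one is invertible.

Assume (a) and the weaker hypothesis in the last sentence. For finite $\Gamma\subseteq\N$ we have $\|\sum_{j\in\Gamma}D_j^{\sigma(j)}\|\le2\sup_\tau\|S_\tau\|$. Since $X^*$ does not contain $c_0$, the series $\sum_j(D_j^{\sigma(j)})^*g$ converges in norm for each $g\in X^*$. Its sum is $S_\sigma^*g-S_0^*g$. Evaluations at a dense sequence in $X$ separate the points of $X^*$, so the adjoints form a family as in Section \ref{S:lower}. They are all injective, and a nonmeager set of them are bounded below. By Theorem \ref{T:index}, each $S_\sigma^*$ has closed range and index $0$. Hence $S_\sigma^*$ and $S_\sigma$ are invertible.

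Assume (b), and fix $\sigma$. Put $D_j=S_0^{-1}D_j^{\sigma(j)}$, $F_j=D_jX$, and $Z=(\bigoplus_jF_j)_{\ell_1}$. Define $V:X\to Z$ by $Vx=(D_jx)_j$ and $U:Z\to X$ by $U(z_j)_j=\sum_jz_j$. The operator $V$ is bounded by the closed graph theorem. Let $T=I+VU$. Since $\dim F_i\le2$, an Auerbach basis $(e_k)$ of $F_i$ gives
\[
\sum_j\|P_{\{j\}}TP_{\{i\}}\|\le1+\sum_k\sum_j\|D_je_k\|\le1+2\|V\| .
\]
For $A\subseteq\N$, let $\tau$ equal $\sigma$ on $A$ and $0$ elsewhere. The operator $I+UP_AV=S_0^{-1}S_\tau$ is surjective. Given $z\in Z_A$, solve $(I+UP_AV)x=Uz$. Then $T_A(z-P_AVx)=z$, so $T_A$ is surjective.

By Theorem \ref{T:matrix}, $T$ is injective. If $S_\sigma x=0$, then $x+UVx=0$. Hence $TVx=0$, so $Vx=0$ and $x=0$. Thus $S_\sigma$ is invertible.
\end{proof}

\section{Weaving bases}\label{S:bases}

A Schauder basis and its biorthogonal functionals form a Schauder frame. By \cite[Example 3.2]{CFL}, two bases may have the property that every weaving is a basis without being woven as frames. The opposite implication is proved in \cite[Theorem 4.5]{CFL} for unconditional bases. We show that it always holds.

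\begin{thm}\label{T:bases}
Let $(x_j^a)_{j=1}^\infty$, $0\le a<m$, be Schauder bases of $X$ with biorthogonal functionals $(f_j^a)_{j=1}^\infty$. Suppose that every weaving $(x_j^{\sigma(j)},f_j^{\sigma(j)})_{j=1}^\infty$ has a frame operator which is bounded below. Then every $(x_j^{\sigma(j)})_{j=1}^\infty$ is a Schauder basis of $X$, with biorthogonal functionals $(f_j^{\sigma(j)}S_\sigma^{-1})_{j=1}^\infty$.
\end{thm}

\begin{proof}
By Theorem \ref{T:main} the frames are woven. Thus each $y\in X$ has the expansion
\begin{equation}\label{E:expansion}
y=\sum_jf_j^{\sigma(j)}(S_\sigma^{-1}y)\,x_j^{\sigma(j)} .
\end{equation}
It remains to prove that
\begin{equation}\label{E:bio}
f_j^{\sigma(j)}\big(S_\sigma^{-1}x_k^{\sigma(k)}\big)=\delta_{jk}\quad\text{for all }j,k .
\end{equation}

Suppose first that $\sigma(j)=0$ for $j>n$. By \eqref{E:expansion}, the images of $x_1^{\sigma(1)},\dots,x_n^{\sigma(n)}$ span the $n$-dimensional quotient $X/[x_j^0]_{j>n}$. They are therefore linearly independent. So if $\sum_ja_jx_j^{\sigma(j)}=0$, then $a_j=0$ for $j\le n$. The other coefficients vanish because $(x_j^0)$ is a basis. Hence expansions are unique, and \eqref{E:bio} follows.

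For general $\sigma$, let $\sigma_n$ equal $\sigma$ on $[1,n]$ and $0$ elsewhere. The inverses are uniformly bounded, so
\[
S_{\sigma_n}^{-1}y-S_\sigma^{-1}y=S_{\sigma_n}^{-1}(S_\sigma-S_{\sigma_n})S_\sigma^{-1}y\to0\quad\text{for all }y\in X.
\]
Thus \eqref{E:bio} passes to the limit.
\end{proof}

For unconditional bases, \cite[Theorem 4.5]{CFL} shows that a uniform angle between complementary parts of the two bases forces every weaving to span. The next theorem goes from spanning to independence. For Riesz bases this is \cite[Theorem 5.3]{BCGLL}, combined with \cite[Theorem 4.5]{BCGLL}.

\begin{thm}\label{T:span}
Let $(x_j^0)_{j=1}^\infty$ and $(x_j^1)_{j=1}^\infty$ be unconditional bases of $X$. Assume that $X$ contains no complemented copy of $\ell_1$, or that $X$ is isomorphic to $\ell_1$. Then every weaving is an unconditional basis of $X$ if and only if
\[
X=[x_j^0]_{j\in A}+[x_j^1]_{j\notin A}\quad\text{for every }A\subseteq\N .
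\]
\end{thm}

\begin{proof}
Necessity is clear. For sufficiency, let $P_A$ and $Q_A$ be the coordinate projections of the two bases. If $A=\sigma^{-1}(0)$, then $S_\sigma=P_A+Q_{A^c}$.

Given $y\in X$, write $y=u+v$ with $u\in P_AX$ and $v\in Q_{A^c}X$. Using the hypothesis for $A^c$, write $u-v=u'+v'$ with $u'\in P_{A^c}X$ and $v'\in Q_AX$. The vector $x=u-u'=v+v'$ satisfies $P_Ax=u$ and $Q_{A^c}x=v$. So $S_\sigma x=y$, and every $S_\sigma$ is surjective.

Every normalized unconditional basis of $\ell_1$ is equivalent to the unit vector basis, by a theorem of Lindenstrauss and Pe\l czy\'nski \cite[Theorem 2.b.9]{LT}. So if $X$ is isomorphic to $\ell_1$, both basis expansions converge absolutely. In either case Theorem \ref{T:onto} shows that the frames are woven. By Theorem \ref{T:bases} each weaving is a basis, and the expansions \eqref{E:expansion} converge unconditionally by Theorem \ref{T:main}.
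\end{proof}

\section{Examples}\label{S:examples}

We noted that Theorem \ref{T:main} holds for compact operators $T_j^a$. Without compactness, even the existence of uniform constants can fail, and it fails for positive operators on a Hilbert space.

\begin{ex}\label{Ex:fusion}
On $\ell_2$, let $T_j^0$ be the orthogonal projection onto $[e_j]$. Let $T_j^1$ be $2^{-j}$ times the orthogonal projection onto $[e_n]_{n\ge j}$. Then $S_\sigma=\sum_jT_j^{\sigma(j)}$ is diagonal, with
\[
S_\sigma e_n=\Big(1-\sigma(n)+\sum_{j\le n}2^{-j}\sigma(j)\Big)e_n .
\]
If $\sigma=0$, then $S_\sigma=I$. Otherwise, let $k$ be the least index with $\sigma(k)=1$. Then $\|S_\sigma\|\le2$ and $\|S_\sigma^{-1}\|=2^k$. So every weaving of these two weighted families of subspaces is a fusion frame, but there is no common lower frame bound.

In the language of \cite{LLHL}, the sequences $((T_j^a)^{1/2})_{j=1}^\infty$ are $g$-frames which are weakly woven but not woven. Hence \cite[Theorem 3.7]{LLHL} is false as stated. By Theorem \ref{T:main}, it is true for $g$-frames consisting of compact operators.
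\end{ex}

The next example shows that category cannot be replaced by measure in Theorem \ref{T:main}(iii).

\begin{ex}
Partition $\N$ into sets $I_n$, $I_n'$, and $\{k_n\}$, $n\in\N$, with $|I_n|=|I_n'|=n$. In $\ell_2$, put $x_j^0=e_n/\sqrt n$ and $x_j^1=0$ for $j\in I_n$, and reverse these roles for $j\in I_n'$. Put $x_{k_n}^0=x_{k_n}^1=e_n/n$, and let $f_j^a=\langle\cdot,x_j^a\rangle$. Then
\[
S_\sigma e_n=\big(N_n(\sigma)/n+1/n^2\big)e_n ,
\]
where $N_n(\sigma)$ is the number of nonzero vectors chosen from $I_n\cup I_n'$. Both sequences are frames, and every $S_\sigma$ is injective. Under fair coin tossing, $N_n$ is binomial with $2n$ trials. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely $N_n\ge n/2$ for all large $n$. So almost every weaving is a frame. However, one can choose $\sigma$ with $N_n(\sigma)=0$ for all $n$, and this weaving is not a frame.
\end{ex}

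We conclude with two examples which show that the role of $\ell_1$ in Theorem \ref{T:onto} is real.

\begin{ex}\label{Ex:l1}
Write $\ell_1=(\bigoplus_lF_l)_{\ell_1}$ with $F_l=\ell_1^{d_l}$, and let $P_l$ be the projection onto $F_l$. Let $R_l=R_lP_l$ be a contraction with range in $F_1\oplus\dots\oplus F_{l-1}$, where $R_1=0$. Put $G_l=R_l-(1-2^{-l})P_l$ and
\[
T_{2l-1}^0=P_l,\qquad T_{2l}^0=0,\qquad T_{2l-1}^1=P_l+G_l,\qquad T_{2l}^1=-G_l .
\]
All the series converge absolutely, and $S_\sigma=I+\sum_lt_lG_l$, where $t_l=\sigma(2l-1)-\sigma(2l)$. Both constant weavings give $I$. Each $S_\sigma$ is block triangular with invertible diagonal blocks, so its range contains every $F_l$ and is dense. Let $\Lambda=\{l:t_l=1\}$.

If $\Lambda$ is empty, then $S_\sigma$ is the product of an invertible diagonal operator and an operator within distance $2/3$ of $I$. It is therefore invertible. If $\Lambda$ is finite, then $S_\sigma$ has index $0$ and dense range, so it is again invertible.

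Suppose instead that, for each unit basis vector $e$, there are infinitely many $l\in\Lambda$ with a unit vector $u_l\in F_l$ such that $R_lu_l=e$. Then $S_\sigma u_l=e+2^{-l}u_l\to e$. So the closure of the image of the unit ball contains the unit ball, and $S_\sigma$ is surjective. It is not bounded below, because $\|u_l-u_{l'}\|=2$ for $l\ne l'$.

\begin{enumerate}
\item Take $d_l=1$ and $R_le_l=e_{r(l)}$ for $l\ge2$, where $r(l)<l$ and $r$ takes every value infinitely often. We obtain two Schauder frames for $\ell_1$. Every $S_\sigma$ has dense range, and for a comeager set of $\sigma$ it is surjective but not injective.
\item Take $d_1=1$ and $d_l=d_1+\dots+d_{l-1}$, and let $R_l$ map $F_l$ isometrically onto $F_1\oplus\dots\oplus F_{l-1}$. Now every $S_\sigma$ is surjective, but $S_\sigma$ is not injective when $\Lambda$ is infinite.
\end{enumerate}
\end{ex}

Suppose that $X$ has an approximate Schauder frame and a complemented copy of $\ell_1$. Then $X$ is isomorphic to $X\oplus\ell_1$. Interlacing both sequences of Example \ref{Ex:l1}(1) with one fixed frame for the first summand transfers that example to $X$. Thus, among spaces with an approximate Schauder frame, the last assertion of Theorem \ref{T:onto} holds exactly for those with no complemented copy of $\ell_1$.

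Example \ref{Ex:l1}(2) shows that Theorem \ref{T:onto}(b) fails for operators $T_j^a$ of finite but unbounded rank. It remains open whether Theorem \ref{T:onto} holds for approximate Schauder frames when neither (a) nor (b) is assumed. By this example, a proof would have to use the bound on the ranks.

\end{document}
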